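\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\fK{\mathfrak{K}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ch{\mathrm{ch}}
\def\tr{\mathrm{tr}}
\def\rk{\mathrm{rk}}
\def\Eff{\overline{\mathrm{Eff}}}

\begin{document}

\title[Chern classes of stable sheaves]{Chern classes of stable sheaves on toric and spherical varieties}
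\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $(X,L)$ a smooth polarized complex toric or spherical variety of any dimension, we determine the asymptotic range of the second Chern classes of slope stable torsion-free sheaves. It is the cone generated by the effective classes and by the negatives of squares of degree zero divisors, taken on a canonical abelian cover of $X$. In the toric case the cover is trivial, and the discriminant of every semistable sheaf, equivariant or not, lies in this cone. As an application, we prove the generalized Bogomolov inequality conjectured by Pavel, Ross and Toma on all smooth projective toric varieties. We also show that the answer is different in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The first question to ask about a moduli space of sheaves is whether it is empty. Let $(X,L)$ be a smooth polarized complex projective variety of dimension $n\geq 2$. A torsion-free sheaf $\cE$ of rank $r$ has slope and discriminant
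$$
\mu_L(\cE)=\frac{c_1(\cE)\cdot L^{n-1}}{r},\qquad \Delta(\cE)=2rc_2(\cE)-(r-1)c_1(\cE)^2 .
$$
It is stable (resp. semistable) if its nonzero subsheaves of lower rank have smaller (resp. no larger) slope. Bogomolov \cite{Bo} proved that semistability forces $\Delta(\cE)\cdot L^{n-2}\geq 0$. On a surface this is asymptotically the only constraint, since stable sheaves exist whenever $\Delta$ is large (see \cite{Ma}, \cite[Section 5.1]{HL}, and \cite{DLP} for the exact answer on $\P^2$). In higher dimension $\Delta$ is a vector in the space $N^2(X)_\R$ of numerical cycle classes, and Bogomolov's theorem confines it only to a half-space. The problem of finding the classes that actually occur was raised for threefolds in \cite{DRY}. Further inequalities appear in \cite{Lan,PRT}, and there are precise results in low rank on projective spaces \cite{Sch,Tip1}, where $N^2$ is a line.

Toric varieties are a natural place to look for a full answer. There, equivariant reflexive sheaves are given by families of filtrations \cite{Kl,Per}, and their slopes depend on the polarization only through the degrees of the invariant divisors. Clarke and Tipler \cite{CT} used this to transport stable sheaves along toric GIT quotients, with a view to constructing new ones, and they pointed to spherical varieties as a next case to study. In this paper, we use families of filtrations to solve the asymptotic existence problem on toric and spherical varieties, for sheaves that need not be equivariant.

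Let $\pi:X'\to X$ be a generically finite surjective morphism, with $X'$ smooth and projective. Denote by $\cC_\pi(X,L)\subset N^2(X)_\R$ the closure of the convex cone of classes
\begin{equation}\label{eq:cone}
Z-\pi_*(D_1^2+\cdots+D_k^2),
\end{equation}
where $Z$ lies in the pseudo-effective cone $\Eff^2(X)$ and the $D_j\in N^1(X')_\R$ satisfy $D_j\cdot\pi^*L^{n-1}=0$. This cone does not depend on the birational model $X'$ (Lemma \ref{lem:birational}). We write $\cC(X,L)$ when $\pi$ is birational. Our main result is the following.

\begin{theorem}\label{theo:main}
Assume that a connected solvable linear algebraic group $B$ acts on $X$ with a dense orbit $B/B_x$. Let $\pi:X'\to X$ be a smooth projective model of the abelian cover $B/B_x^\circ\to B/B_x$, and let $\rho$ be the Picard rank of $X'$. Let $\Gamma\subset N^2(X)_\R$ be a closed cone.
\begin{itemize}
\item[i)] Suppose that $\Gamma\cap\cC_\pi(X,L)=\{0\}$. Then for each $r$, only finitely many classes in $\Gamma$ are discriminants of semistable torsion-free sheaves of rank $r$.
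\item[ii)] Suppose that $\Gamma\setminus\{0\}$ lies in the interior of $\cC_\pi(X,L)$. Fix $r>\rho\deg\pi$ and an integral class $c_1\in N^1(X)$. Then for all but finitely many integral $c_2\in N^2(X)$ with $2rc_2-(r-1)c_1^2\in\Gamma$, there is a stable torsion-free sheaf with invariants $(r,c_1,c_2)$.
\end{itemize}
\end{theorem}

Every spherical variety satisfies the hypothesis, with $B$ a Borel subgroup. For toric varieties, flag varieties and bi-equivariant compactifications of connected reductive groups, $B_x$ is connected and the cone is $\cC(X,L)$. On a spherical variety $\Eff^2(X)$ is spanned by finitely many $B$-orbit closures \cite{FMSS}, so the description is explicit.

On Grassmannians there really are stable bundles with discriminant outside the cone (Example \ref{ex:grass}). On toric varieties there are none, and we can allow much more general polarizations. A cycle class is \emph{nef} if it pairs nonnegatively with the effective cycles of complementary dimension. Any nef curve class $\gamma$ defines a slope $\mu_\gamma=c_1\cdot\gamma/\rk$, and hence a notion of semistability.

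\begin{definition}\label{def:hodge}
Nef classes $\gamma\in N^{n-1}(X)_\R$ and $\Omega\in N^{n-2}(X)_\R$ form a \emph{Hodge pair} if there is a constant $C\geq0$ such that
\begin{equation}\label{eq:hodge}
D^2\cdot\Omega\leq C\,(D\cdot\gamma)^2\qquad\text{for all } D\in N^1(X)_\R .
\end{equation}
\end{definition}

Condition \eqref{eq:hodge} holds whenever $D\mapsto D^2\cdot\Omega$ is negative definite on $\gamma^\perp$. An example is $(L^{n-1},L^{n-2})$, by the Hodge index theorem.

\begin{theorem}\label{theo:toric}
Let $X$ be a smooth complex projective toric variety and $(\gamma,\Omega)$ a Hodge pair. Then every $\gamma$-semistable torsion-free sheaf $\cE$ satisfies $\Delta(\cE)\cdot\Omega\geq0$. If $\cE$ is semistable with respect to an ample class $L$, then
$$
\Delta(\cE)=Z-D_1^2-\cdots-D_k^2
$$
for an effective real cycle $Z$ and real divisors $D_j$ with $D_j\cdot L^{n-1}=0$.
\end{theorem}

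Pavel, Ross and Toma call $(\gamma,\Omega)$ a \emph{Hodge--Riemann pair} when both classes lie in the interiors of the nef cones and $D^2\cdot\Omega$ is negative definite on $\gamma^\perp$. They conjectured that $\Delta\cdot\Omega\geq0$ then holds for all $\gamma$-semistable sheaves \cite{PRT}. They proved this for threefolds, for complex tori and for Schur polynomials in K\"ahler classes, as well as for Chern and Segre classes of ample bundles under extra hypotheses. They also showed that a Schur class $s_\lambda$ of an ample bundle of rank at least $n-1$, with $|\lambda|=n-1$, forms a Hodge--Riemann pair with the derived class $s'_\lambda$. We obtain at once:

\begin{corollary}\label{cor:PRT}
The conjecture of Pavel, Ross and Toma holds on every smooth complex projective toric variety. In particular it holds for $(s_\lambda(A),s'_\lambda(A))$, where $|\lambda|=n-1$ and $A$ is any ample vector bundle of rank at least $n-1$ on such a variety.
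\end{corollary}

\begin{remark}
Theorem \ref{theo:main} is about the rank and the first two Chern classes. The sheaves built in (ii) are torsion-free, and we do not claim that they can be taken locally free. Existence in small rank, and in the boundary directions of the cone, is not decided here. Both theorems fail in every positive characteristic (Proposition \ref{prop:charp}).
\end{remark}

The proofs have three parts. We first treat sheaves defined by families of filtrations. A stable family carries a balanced Hermitian metric, as in work of Totaro \cite{To} and Klyachko \cite{Kl2}. This metric turns the sheaf into a divisor with matrix coefficients, whose square differs from $2\,\ch_2$ by an effective cycle. The comparison is in the spirit of Welch's bound \cite{We}. (Bogomolov's inequality for filtrations along a hyperplane arrangement plays a central role in \cite{Pa,BP}.) Next, we reduce arbitrary sheaves to that case. On a toric variety we average over the torus. In general we degenerate to a $B$-equivariant sheaf, as is done for tori in \cite{Ko,Tip1}, and then modify it along the boundary by a procedure inspired by \cite{La,Si}. Last, we construct stable sheaves by elementary transformations, following Maruyama \cite{Ma}.

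These three parts occupy Sections \ref{sec:filtrations}, \ref{sec:reduction} and \ref{sec:existence}. In Section \ref{sec:applications} we compute examples, show that the cover $\pi$ cannot be omitted, and discuss positive characteristic.

\section{Families of filtrations and their Chern classes}\label{sec:filtrations}

We work over $\C$ until Section \ref{sec:charp}, and Chern classes are numerical. Recall that $\Delta=c_1^2-2r\,\ch_2$. We will often use that $\ch_2$ of a sheaf supported in codimension at least two is an effective cycle. In particular, enlarging a sheaf in codimension two preserves $c_1$ and adds an effective cycle to $\ch_2$.

\subsection{Hodge pairs and the cone}

\begin{lemma}\label{lem:birational}
Let $f:X''\to X'$ be a birational morphism of smooth projective varieties. Then $f^*$ sends Hodge pairs to Hodge pairs, and $\cC_{\pi\circ f}(X,L)=\cC_\pi(X,L)$.
\end{lemma}

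\begin{proof}
Pullbacks of nef classes are nef, by the projection formula. Write a divisor class on $X''$ as $D=f^*D_0+R$, with $R$ exceptional. Then $D\cdot f^*\gamma=D_0\cdot\gamma$ and $f_*(D^2)=D_0^2+f_*(R^2)$. The class $f_*(R^2)$ is a combination of the codimension two components of the image of the exceptional locus. Cutting $X'$ by a general complete intersection surface identifies each coefficient with the square of a contracted divisor on a surface. Hence $-f_*(R^2)$ is effective, and both claims follow.
\end{proof}

Call a nef class $\Omega\in N^{n-2}(X)_\R$ \emph{admissible} if $(\pi^*L^{n-1},\pi^*\Omega)$ is a Hodge pair.

\begin{lemma}\label{lem:dual}
If $\delta\cdot\Omega\geq0$ for all admissible $\Omega$, then $\delta\in\cC_\pi(X,L)$.
\end{lemma}

\begin{proof}
By duality, it suffices to show that $\Omega=\Omega_0+\varepsilon L^{n-2}$ is admissible whenever $\Omega_0$ is nonnegative on $\cC_\pi(X,L)$ and $\varepsilon>0$. This class is nef. Write $D\in N^1(X')_\R$ as $D_0+\lambda\pi^*L$, with $D_0\cdot\pi^*L^{n-1}=0$. Then $D_0^2\cdot\pi^*\Omega_0\leq0$. Put $d=\deg\pi$. The Hodge index theorem, applied to $D_0-d^{-1}\pi^*\pi_*D_0$ and then on $X$, gives
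$$
D_0^2\cdot\pi^*L^{n-2}\leq d^{-1}(\pi_*D_0)^2\cdot L^{n-2}\leq-c\,\|\pi_*D_0\|^2
$$
for some $c>0$. Therefore
$$
D^2\cdot\pi^*\Omega\leq-\varepsilon c\,\|\pi_*D_0\|^2+2\lambda\,\pi_*D_0\cdot L\cdot\Omega+d\lambda^2L^2\cdot\Omega ,
$$
and the right hand side is at most a constant times $\lambda^2$.
\end{proof}

\subsection{Sheaves defined by filtrations}

Let $Y$ be a smooth projective variety and $D=\sum_aD_a$ a simple normal crossing divisor. Let $z_a$ be a uniformizer of the local ring $\cO_{Y,D_a}$.

\begin{definition}
A \emph{family of filtrations} is a finite dimensional complex vector space $V$ with, for each $a$, a decreasing filtration $(F_a^i)_{i\in\Z}$ that equals $V$ for $i\ll0$ and $0$ for $i\gg0$. We denote by $\fK(V)$ the reflexive subsheaf of $V\otimes\C(Y)$ that equals $V\otimes\cO_Y$ outside $D$, and whose stalk at the generic point of $D_a$ is
\begin{equation}\label{eq:lattice}
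\sum_i z_a^{-i}F_a^i\otimes\cO_{Y,D_a}.
\end{equation}
\end{definition}

If $Y$ is toric with boundary $D$, every equivariant reflexive sheaf has this form \cite{Kl,Per}. (Our indices are opposite to those of \cite{CT}.) Subspaces and quotients of $V$ will carry the induced filtrations. For $W\subset V$, the sequence
\begin{equation}\label{eq:sequence}
0\to\fK(W)\to\fK(V)\to\fK(V/W)
\end{equation}
is exact, and its last map is surjective in codimension one. Shifting $F_a$ twists $\fK(V)$ by $\cO(D_a)$, so up to a twist we can assume that $F_a^0=V$.

\begin{lemma}\label{lem:chern}
If $F_a^0=V$ for all $a$, then
$$
c_1(\fK(V))=\sum_a\sum_{i\geq1}\dim(F_a^i)\,D_a,\qquad
2\,\ch_2(\fK(V))=\sum_{a,b}\sum_{i,j\geq1}\dim(F_a^i\cap F_b^j)\,D_aD_b .
$$
\end{lemma}

\begin{proof}
Both formulas hold when all the $F_a^1$ vanish. Otherwise, let $F_a^m$ with $m\geq1$ be the last nonzero step of some filtration. Replacing it by $0$ defines a subsheaf, with quotient $\cQ$. We may ignore the triple intersections of $D$, which have codimension three. Any two filtrations are split by a common basis. So $\cQ(-mD_a)$ is the sheaf on $D_a$ defined by the space $F_a^m$ with the filtrations $F_a^m\cap F_b^j$, $b\neq a$. Thus $c_1(\cQ)=\dim(F_a^m)D_a$ and
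$$
2\,\ch_2(\cQ)=(2m-1)\dim(F_a^m)\,D_a^2+2\sum_{b\neq a}\sum_{j\geq1}\dim(F_a^m\cap F_b^j)\,D_aD_b .
$$
These are the changes in the right hand sides, and we conclude by induction.
\end{proof}

\subsection{Balanced metrics}

Fix a nef curve class $\gamma$ on $Y$. Set $d_a=D_a\cdot\gamma\geq0$ and $\deg W=c_1(\fK(W))\cdot\gamma$. The slope of $W$ is $\deg W/\dim W$. We call $V$ \emph{stable} if its proper nonzero subspaces have smaller slope than $V$.

Given a Hermitian metric on $V$, let $A_a$ be the self-adjoint operator acting as multiplication by $i$ on the orthogonal complement of $F_a^{i+1}$ in $F_a^i$. If $F_a^0=V$, then $A_a$ is the sum of the orthogonal projections onto the $F_a^i$, $i\geq1$. The next lemma is the Kempf--Ness theorem in the form used in \cite{To,Kl2}. We include its short proof.

\begin{lemma}\label{lem:balanced}
If $V$ is stable of slope $\mu$, it has a Hermitian metric for which $\sum_ad_aA_a=\mu\,\mathrm{Id}$.
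\end{lemma}

\begin{proof}
We may assume that $F_a^0=V$. Fix a metric $h_0$. For $S$ self-adjoint and traceless, put $h_S=h_0(e^S\cdot,\cdot)$ and
$$
f(S)=\sum_ad_a\sum_{i\geq1}\log\det(h_S|_{F_a^i}),
$$
with determinants taken relative to $h_0$. Let $s_1\leq\dots\leq s_r$ be the eigenvalues of $S\neq0$, and let $W_k$ be spanned by the first $k$ vectors of an orthonormal eigenbasis. In the associated Pl\"ucker coordinates of a subspace $F$, we have $\det(h_{tS}|_F)=\sum_I|p_I|^2\exp(t\sum_{k\in I}s_k)$. So $f(tS)$ is convex in $t$, with slope at $+\infty$ equal to
$$
\sum_ks_k(\deg W_k-\deg W_{k-1})=\sum_{k<r}(s_{k+1}-s_k)(k\mu-\deg W_k)>0 .
$$
Since $f(0)=0$, convexity along rays and compactness of the unit sphere show that $f>0$ outside a ball. Hence $f$ has a minimum. At the corresponding metric, the first variation gives $\tr(S\sum d_aA_a)=0$ for every traceless self-adjoint $S$. So $\sum d_aA_a$ is scalar, and its trace is $\deg V$.
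\end{proof}

For $\beta\in N^1(Y)_\R$, set $\ch_2^\beta=\ch_2-c_1\beta+\frac12\rk\,\beta^2$.

\begin{proposition}\label{prop:key}
Let $(\gamma,\Omega)$ be a Hodge pair on $Y$ with constant $C$, and let $V$ be a family of filtrations. There are positive integers $r_1,\dots,r_l$ and real numbers $\mu_1\geq\dots\geq\mu_l$ such that:
\begin{itemize}
\item[i)] $\sum r_s=\dim V$ and $\sum r_s\mu_s=\deg V$;
\item[ii)] $\mu_1$ is the slope of a subsheaf of $\fK(V)$, and $\mu_l$ that of a torsion-free quotient;
\item[iii)] for every $\beta$, we have $2\,\ch_2^\beta(\fK(V))\cdot\Omega\leq C\sum_sr_s(\mu_s-\beta\cdot\gamma)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
The slopes of subspaces take finitely many values. Among the subspaces of largest slope choose one of smallest dimension, pass to the quotient, and repeat. This gives a flag with stable graded pieces. Their dimensions $r_s$ and slopes $\mu_1\geq\dots\geq\mu_l$ satisfy (i) and (ii). By \eqref{eq:sequence}, passing to the sum of the graded pieces adds an effective class to $\ch_2^\beta$. It is thus enough to prove (iii) when $V$ is stable, of dimension $r$ and slope $\mu$. After changing $\beta$, we may also assume that $F_a^0=V$.

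Use the metric of Lemma \ref{lem:balanced}. The orthogonal projections onto two subspaces satisfy $\tr(p_Fp_{F'})\geq\dim(F\cap F')$, with equality when the subspaces are nested. By Lemma \ref{lem:chern}, the class
$$
\sum_{a,b}\tr(A_aA_b)\,D_aD_b-2\,\ch_2(\fK(V))
$$
is then a nonnegative combination $Z$ of the effective classes $D_aD_b$, $a\neq b$. Let $(S_k)$ be a basis of the real space of self-adjoint operators, orthonormal for the trace form. Define real divisor classes
$$
B_k=\sum_a\tr(A_aS_k)\,D_a-\tr(S_k)\,\beta .
$$
Parseval's identity and the balancing equation give
$$
2\,\ch_2^\beta(\fK(V))=\sum_kB_k^2-Z,\qquad\sum_k(B_k\cdot\gamma)^2=r(\mu-\beta\cdot\gamma)^2 .
$$
Now intersect with $\Omega$ and apply \eqref{eq:hodge} to each $B_k$.
\end{proof}

\begin{remark}
For a polarized toric variety and $\Omega=L^{n-2}$, the only geometric input above is the Alexandrov--Fenchel inequality. This gives a convex geometric proof of Bogomolov's inequality for equivariant sheaves, of the kind asked for in \cite{Tip2}.
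\end{remark}

\section{Reduction to families of filtrations}\label{sec:reduction}

In this section we prove Theorem \ref{theo:toric} and the first half of Theorem \ref{theo:main}.

\subsection{Averaging over the torus}

Let $X$ be toric with torus $T$, and let $L$ be an ample line bundle.

\begin{lemma}\label{lem:average}
Let $\cE$ be a torsion-free sheaf on $X$. There are an integer $b$ and equivariant torsion-free sheaves $\cE_m$, for $m\gg0$, such that:
\begin{itemize}
\item[i)] $\ch(\cE_m)=\frac{L^n}{n!}\,m^n\,\ch(\cE)+O(m^{n-1})$;
\item[ii)] $\cE_m$ is a quotient of a sum of copies of $L^{-b}$;
\item[iii)] $\cE_m$ embeds in a finite sum of translates $t^*\cE$, $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a:T\times X\to X$ be the map $(t,x)\mapsto t^{-1}x$, and let $j:T\times X\to X\times X$ be the inclusion. As $a$ is smooth and invariant under the diagonal action of $T$, the quasi-coherent sheaf $j_*a^*\cE$ is torsion-free and equivariant. It is the union of its equivariant coherent subsheaves \cite{Th}. Choose one, $\cG$, that restricts to $a^*\cE$, and set
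$$
\cE_m=p_{2*}(\cG\otimes p_1^*L^m).
$$
This sheaf is equivariant and torsion-free. For $m\gg0$ the higher direct images vanish. Since $\cG$ is flat over $T$ with fibre $\cE$ at the identity, Grothendieck--Riemann--Roch gives (i). Write $\cG$ as a quotient of a sum of copies of $L^{-b}\boxtimes L^{-b}$. Serre vanishing for the kernel gives (ii). Finally, restriction to $\{t\}\times X$ defines a map $\cE_m\to(t^{-1})^*\cE$. The kernels of these maps are saturated and have zero intersection. Finitely many of them then have zero intersection, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:toric}]
Let $\cE$ be $\gamma$-semistable of rank $r$ and slope $\mu$. Put $\beta=c_1(\cE)/r$, so that $2\,\ch_2^\beta(\cE)=-\Delta(\cE)/r$. We apply Proposition \ref{prop:key} to $\cE_m^{\vee\vee}$. The translates of $\cE$ are semistable of slope $\mu$, so parts (ii) and (iii) of Lemma \ref{lem:average} give $-bL\cdot\gamma\leq\mu_s\leq\mu$ for all $s$. Therefore
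$$
2\,\ch_2^\beta(\cE_m)\cdot\Omega\leq C\sum_sr_s(\mu-\mu_s)^2
\leq C(\mu+bL\cdot\gamma)\big(\mu\,\rk(\cE_m)-c_1(\cE_m)\cdot\gamma\big).
$$
By part (i), the right hand side is $O(m^{n-1})$. Dividing by $m^n$ and letting $m\to\infty$ yields $\Delta(\cE)\cdot\Omega\geq0$.

For $\gamma=L^{n-1}$, Lemma \ref{lem:dual} now gives $\Delta(\cE)\in\cC(X,L)$. It remains to see that the classes \eqref{eq:cone} already form a closed set. The cone $\Eff^2(X)$ is spanned by finitely many orbit closures. Moreover, a bound on $(Z-\sum D_j^2)\cdot L^{n-2}$ bounds both $Z$ and the positive semidefinite tensor $\sum D_j\otimes D_j$, by the Hodge index theorem. So we can pass to the limit in both terms.
\end{proof}

\subsection{Equivariant sheaves for a solvable group}

From now on, $X$, $B$ and $\pi$ are as in Theorem \ref{theo:main}. We aim at the following estimate.

\begin{proposition}\label{prop:bounded}
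For each admissible $\Omega$ and each $r$, the numbers $\Delta(\cE)\cdot\Omega$ are bounded below as $\cE$ ranges over the semistable torsion-free sheaves of rank $r$.
\end{proposition}

Its proof is completed in Section \ref{sec:modif}. We first pass to equivariant sheaves.

\begin{lemma}\label{lem:degenerate}
Let $\cE$ be semistable. There are $B$-equivariant stable reflexive sheaves $\cG_i$ of slope $\mu_L(\cE)$ such that $\sum\rk(\cG_i)=\rk(\cE)$ and $\sum\ch_2(\cG_i)-\ch_2(\cE)$ is effective.
\end{lemma}

\begin{proof}
Using a Jordan--H\"older filtration, we may assume that $\cE$ is stable. It then defines a point of the projective moduli space of Gieseker semistable sheaves \cite[Theorem 4.3.4]{HL}. By Borel's theorem, the closure of its $B$-orbit contains a fixed point. This is a polystable sheaf $\cE'$ with $\ch(\cE')=\ch(\cE)$ and $g^*\cE'\simeq\cE'$ for all $g\in B$. Let the $\cG_i$ be the double duals of its Jordan--H\"older factors for slope stability. They are unique up to order \cite[Corollary 1.6.10]{HL}, so $B$ permutes their isomorphism classes. As $B$ is generated by divisible subgroups, it fixes each class.

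An invariant simple sheaf $\cG$ is equivariant, by the argument used for tori in \cite{Ko}. Indeed, its pullbacks to $B\times X$ by the action and by the projection differ by a line bundle on $B$, and $\mathrm{Pic}(B)=0$. Normalize an isomorphism between them to be the identity over $1\in B$. The failure of the cocycle condition is a unit on $B\times B$ that equals $1$ on both axes. Every unit on $B\times B$ is a product of units on the factors, so this unit is $1$.
\end{proof}

Next we need a local statement. Let $R$ be the local ring of a prime divisor on a smooth variety, with uniformizer $z$ and fraction field $K$. Let $\mathfrak D$ be the module of $\C$-derivations of $R$ that preserve $zR$. It acts on $V\otimes K$, for $V$ a complex vector space of dimension $r$. A \emph{lattice} is a free $R$-submodule of rank $r$ in $V\otimes K$. The second part of the lemma is a version of the saturation of G\'erard and Levelt \cite{GL}.

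\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice.
\begin{itemize}
\item[i)] $\Lambda$ is preserved by $\mathfrak D$ if and only if it has the form \eqref{eq:lattice} for a filtration of $V$.
\item[ii)] If $\mathfrak D\Lambda\subset z^{-k}\Lambda$ with $k\geq0$, there is a lattice $\Lambda_\infty$ preserved by $\mathfrak D$ such that $\Lambda\subset\Lambda_\infty\subset z^{-rk}\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Complete $z$ to local coordinates $(z,w_2,\dots,w_n)$. Then $\mathfrak D$ is generated by $z\partial_z$ and the $\partial_{w_j}$, and the completion of $R$ is $\kappa[[z]]$, with $\kappa$ finite over $\C(w)$. Lattices of the form \eqref{eq:lattice} are clearly preserved. Conversely, a completed lattice preserved by $z\partial_z$ is graded by the powers of $z$. Its graded pieces are $z^{-i}\bar F^i$, for a decreasing filtration $\bar F$ of $V\otimes\kappa$. Each $\bar F^i$ is preserved by the $\partial_{w_j}$, so its reduced echelon basis has constant entries. This proves (i).

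For (ii), set $\Lambda_0=\Lambda$ and $\Lambda_{j+1}=\Lambda_j+\mathfrak D\Lambda_j$. The Leibniz rule gives $\Lambda_j\subset z^{-jk}\Lambda$. All the $\Lambda_j$ lie in a single $z^{-N}V\otimes R$, so their union is a lattice $\Lambda_\infty$. It is the smallest lattice containing $\Lambda$ that is preserved by $\mathfrak D$. If $\Lambda_j$ and $\Lambda_{j+1}$ have the same image in $\Lambda_\infty/z\Lambda_\infty$, then $\Lambda_j+z\Lambda_\infty$ is preserved by $\mathfrak D$, hence equals $\Lambda_\infty$. So the images increase strictly until they fill this $r$-dimensional space. By Nakayama's lemma, $\Lambda_\infty=\Lambda_r$.
\end{proof}

Since $B_x^\circ$ is connected and solvable, the map $B\to B/B_x^\circ$ has a section $\sigma$ over a dense open set $U$ \cite[Theorem 10]{Ro}. By Lemma \ref{lem:birational} we may blow up $X'$. So, after shrinking $U$, we assume that $U\subset X'$ and that $D=X'\setminus U$ is a simple normal crossing divisor.

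\begin{lemma}\label{lem:close}
There is an integer $k$ with the following property. For every $B$-equivariant reflexive sheaf $\cG$ of rank $r$ on $X$, there is a sheaf $\cK_0$ defined by a family of filtrations on $(X',D)$ such that
$$
\cK_0(-rkD)\subset(\pi^*\cG)^{\vee\vee}\subset\cK_0 .
$$
\end{lemma}

\begin{proof}
Let $V$ be the fibre of $\cG$ at $x$. Translation by $\sigma(u)$ identifies $\pi^*\cG|_U$ with $V\otimes\cO_U$, and so embeds $(\pi^*\cG)^{\vee\vee}$ in $V\otimes\C(X')$. Let $\Lambda$ be its stalk at the generic point of a component $D_a$. It is generated by pullbacks of local sections of $\cG$.

Let $(\xi_j)$ be a basis of the Lie algebra of $B$. Each $\xi_j$ acts on $\cG$ by a Lie derivative $\mathcal L_j$ along a vector field on $X$. This field lifts to a rational vector field $v_j$ on $X'$, and $\mathcal L_j$ extends to $V\otimes\C(X')$ by
$$
\mathcal L_j(f\,\pi^*s)=v_j(f)\,\pi^*s+f\,\pi^*(\mathcal L_js).
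$$
Hence $\mathcal L_j\Lambda\subset z_a^{-k_1}\Lambda$, where $k_1\geq0$ bounds the pole orders of the $v_j$. Write $d\sigma\,\sigma^{-1}=\sum\omega_j\xi_j$, with one-forms $\omega_j$ on $U$. In our trivialization, the ordinary derivative along a vector field $\theta$ is $\sum\omega_j(\theta)\mathcal L_j$. So $\mathfrak D\Lambda\subset z_a^{-k}\Lambda$, where $k$ depends only on the poles of the $v_j$ and the $\omega_j$. Now apply Lemma \ref{lem:lattice} along each $D_a$.
\end{proof}

\subsection{Modifications along the boundary}\label{sec:modif}

Lemma \ref{lem:close} compares first Chern classes up to a bounded error. It does not do so for $\ch_2$, which is unbounded among the sheaves between $\cK_0(-rkD)$ and $\cK_0$. The next lemma shows that its largest values are nearly attained by families of filtrations.

\begin{lemma}\label{lem:modify}
Fix $r$, $m$ and a nef class $\Omega'\in N^{n-2}(X')_\R$. There is a constant $C_1$ with the following property. Let $\cK_0$ of rank $r$ be defined by a family of filtrations, and let $\cK_0(-mD)\subset\cH_0\subset\cK_0$ be coherent. Then some sheaf $\cK$ defined by a family of filtrations satisfies $\cK_0(-mD)\subset\cK\subset\cK_0$ and
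$$
\ch_2(\cH_0)\cdot\Omega'\leq\ch_2(\cK)\cdot\Omega'+C_1 .
$$
\end{lemma}

\begin{proof}
Choose an ample line bundle $H$ such that $T_{X'}(-\log D)\otimes H$ is globally generated. Choose $c\geq1$ with $H\cdot D_a\cdot\Omega'\leq c$ for all $a$. For a coherent sheaf $\cH$ between $\cK_0(-mD)$ and $\cK_0$, let $\ell(\cH)$ be the total length of $\cK_0/\cH$ at the generic points of $D$. It is at most a number $\ell_0$ that depends only on $r$, $m$ and $D$. Consider
$$
\Phi(\cH)=\ch_2(\cH)\cdot\Omega'+c\,\ell(\cH)^2 .
$$

We claim that $\Phi$ is bounded above, for fixed $\cK_0$. Filter $\cK_0$ by the sheaves $\cK_0(-D')$, where $D'$ increases from $0$ to $mD$ one component at a time. The induced graded pieces of $\cK_0/\cH$ are quotients of the fixed sheaves $\cK_0(-D')|_{D_a}$. They become globally generated after a fixed twist, and a globally generated sheaf on $D_a$ has effective first Chern class. By Riemann--Roch for $D_a\subset X'$, the number $\ch_2(\cK_0/\cH)\cdot\Omega'$ is then bounded below. This proves the claim.

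Choose $\cH$ with $\Phi(\cH)\geq\Phi(\cH_0)$ and $\Phi(\cH)>\sup\Phi-\frac12$. Let $\theta$ be a section of $T_{X'}(-\log D)\otimes H$. Differentiation along $\theta$ maps $\cK_0$ to $\cK_0\otimes H$, and likewise for $\cK_0(-mD)$. It therefore induces an $\cO_{X'}$-linear map
$$
\cH\longrightarrow(\cK_0/\cH)\otimes H
$$
that vanishes on $\cK_0(-mD)$. Let $\cH^-$ be its kernel, and write its image as $\cQ=(\cH^+/\cH)\otimes H$. Both $\cH^-$ and $\cH^+$ lie between $\cK_0(-mD)$ and $\cK_0$. Let $e_a$ be the length of $\cQ$ at the generic point of $D_a$, and put $e=\sum e_a$. Then $\ell(\cH^\pm)=\ell(\cH)\mp e$, and
$$
\ch_2(\cH^+)+\ch_2(\cH^-)-2\,\ch_2(\cH)=\ch_2(\cQ\otimes H^{-1})-\ch_2(\cQ)=-\sum_ae_a\,H\cdot D_a .
$$
It follows that
$$
\Phi(\cH^+)+\Phi(\cH^-)-2\Phi(\cH)\geq2ce^2-ce .
$$
If $e\geq1$, the right hand side is at least $1$, against the choice of $\cH$. So $e=0$ for every $\theta$. By Lemma \ref{lem:lattice}(i), the sheaf $\cK=\cH^{\vee\vee}$ is defined by a family of filtrations. Since $\Phi(\cK)\geq\Phi(\cH)\geq\Phi(\cH_0)$, we can take $C_1=c\,\ell_0^2$.
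\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Twisting by a line bundle does not change $\Delta$, so we may assume that $c_1(\cE)$ lies in a fixed finite set. By Lemma \ref{lem:degenerate}, it suffices to bound $\ch_2(\cG)\cdot\Omega$ from above when $\cG$ is equivariant, stable and reflexive, of bounded rank and bounded slope.

Put $\cG'=(\pi^*\cG)^{\vee\vee}$, $\gamma'=\pi^*L^{n-1}$ and $\Omega'=\pi^*\Omega$. As $\cG$ is locally free outside a set of codimension three,
$$
\ch_2(\cG')\cdot\Omega'=\deg(\pi)\,\ch_2(\cG)\cdot\Omega .
$$
The sheaf $\cG'$ is $\gamma'$-semistable, of slope $\deg(\pi)\mu_L(\cG)$. To see this, apply \cite[Lemma 3.2.2]{HL} to the finite part of the Stein factorization of $\pi$, and note that contracted divisors have degree zero.

By Lemmas \ref{lem:close} and \ref{lem:modify}, there is a sheaf $\cK$ defined by a family of filtrations with
$$
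\cG'(-mD)\subset\cK\subset\cG'(mD),\qquad\ch_2(\cG')\cdot\Omega'\leq\ch_2(\cK)\cdot\Omega'+C_1 ,
$$
where $m$ and $C_1$ are independent of $\cG$. Subsheaves of $\cK$ have slope at most $\mu_{\gamma'}(\cG')+mD\cdot\gamma'$. Its torsion-free quotients have slope at least $\mu_{\gamma'}(\cG')-mD\cdot\gamma'$. So the numbers $\mu_s$ of Proposition \ref{prop:key} are bounded. That proposition, with $\beta=0$, bounds $\ch_2(\cK)\cdot\Omega'$ from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(i)]
Discriminants lie in a lattice. If infinitely many of them were in $\Gamma$, their directions would accumulate at a unit vector $\delta\in\Gamma$, along a sequence with norms tending to infinity. By Proposition \ref{prop:bounded}, $\delta\cdot\Omega\geq0$ for every admissible $\Omega$. Lemma \ref{lem:dual} then gives $\delta\in\cC_\pi(X,L)$, a contradiction.
\end{proof}

\section{Construction of stable sheaves}\label{sec:existence}

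No group action is needed in this section. Replacing $L$ by a power, we assume that it is very ample.

\subsection{Elementary transformations}

\begin{lemma}\label{lem:stabilize}
Fix $r$, $c_1$ and $c\geq0$. Let $\cE_0$ be a torsion-free sheaf with rank $r$, first Chern class $c_1$ and slope $\mu$, whose subsheaves have slope at most $\mu+c$. Assume that $\cE_0\subset(L^N)^{\oplus r}$ with $N\geq1$. Then there is a stable torsion-free sheaf $\cE_1$ with the same rank and first Chern class, such that
$$
\ch_2(\cE_1)=\ch_2(\cE_0)+Z'+O(N).
$$
Here $Z'$ is an effective integral cycle, and the implied constant does not depend on $\cE_0$ or $N$.
\end{lemma}

\begin{proof}
Fix an integer $q$ with $\lambda:=qL^n>rc$. Let $S\in|L^{rq}|$ be smooth, irreducible, and such that $\cE_0\subset(L^N)^{\oplus r}$ is an equality at its generic point.

Consider the saturated subsheaves $\cF\subset\cE_0$ with $0<\rk\,\cF<r$ and $\mu_L(\cF)\geq\mu-\lambda$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, they are parametrized by a finite type subscheme of the Quot scheme. The Harder--Narasimhan slopes of $\cF$ are at least $\mu-r(\lambda+c)$, and those of $\cE_0/\cF$ are at most $\mu+r(\lambda+c)$. Tensor products preserve semistability \cite[Theorem 3.1.4]{HL}, so the maximal slope of $\mathcal Hom(\cF,\cE_0/\cF)$ is at most $2r(\lambda+c)$. The number of sections of a torsion-free sheaf is bounded in terms of its rank and maximal slope \cite[Theorem 3.3.1]{HL}. Hence the tangent spaces $\mathrm{Hom}(\cF,\cE_0/\cF)$ to our parameter scheme have dimension at most a constant $C_2$, independent of $\cE_0$.

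Fix an integer $N'\geq C_2$, so that $h^0(S,L^{N'})>C_2$. An element $s\in H^0(S,L^{N'})^{\oplus r}$ defines a map $\cE_0\to L^{N+N'}|_S$. Each $\cF$ above is a nonzero subbundle at the generic point of $S$. So the $s$ that vanish on $\cF$ form a subspace of codimension greater than $C_2$, and a general $s$ vanishes on none of them. Let $\cE'$ be the kernel for such an $s$. It has slope $\mu-\lambda$.

Every saturated subsheaf of $\cE'$ of rank $0<k<r$ is $\cF\cap\cE'$, for some saturated $\cF\subset\cE_0$. If $s$ vanishes on $\cF$, then $\mu_L(\cF)<\mu-\lambda$ by the choice of $s$. If it does not, then
$$
\mu_L(\cF\cap\cE')=\mu_L(\cF)-\frac{r\lambda}{k}\leq\mu+c-\lambda-\frac\lambda r<\mu-\lambda .
$$
So $\cE'$ is stable. The quotient $\cE_0/\cE'$ is a subsheaf of $L^{N+N'}|_S$, equal to it outside codimension two in $X$. Thus $\cE_1=\cE'\otimes L^q$ has the required Chern classes.
\end{proof}

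\subsection{Prescribing the second Chern class}

\begin{lemma}\label{lem:effective}
Let $Z_t\in N^2(X)$ be integral classes, indexed by a sequence $t\to\infty$. If $Z_t/t$ converges to an interior point of $\Eff^2(X)$, then $Z_t$ is the class of an effective integral cycle for $t$ large.
\end{lemma}

\begin{proof}
Choose finitely many subvarieties $W_i$ whose classes generate the lattice $N^2(X)$ and span a cone with the limit in its interior. Then $Z_t=\sum x_i[W_i]$, with real coefficients that all tend to infinity. The class $Z_t-\sum\lfloor x_i\rfloor[W_i]$ is integral and bounded, so it is a combination of the $[W_i]$ with bounded integer coefficients. Adding these to the $\lfloor x_i\rfloor$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(ii)]
If there were infinitely many exceptions $c_2$, we could extract a sequence with $t=\|c_2\|\to\infty$ and with $c_2/t$ converging to an interior point $\eta$ of $\cC_\pi(X,L)$. We show that the terms of such a sequence are realized for $t$ large.

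Since $\eta$ is interior, we can write
$$
\eta=Z-\tfrac12\,\pi_*(D_1^2+\cdots+D_\rho^2),
$$
with $Z$ in the interior of $\Eff^2(X)$, the $D_i$ of degree zero, and $\sum D_i=0$. Indeed, the degree zero classes on $X'$ form a space of dimension $\rho-1$. Every positive semidefinite tensor on that space is a sum of $\rho$ squares of vectors adding up to zero.

Fix line bundles whose classes form a basis of $N^1(X')$. Among the products of their powers, choose $L_i$ with $c_1(L_i)=\sqrt t\,D_i+O(1)$. The sheaves $\pi_*L_i$ are torsion-free of rank $d=\deg\pi$. For $j\geq1$, the sheaf $R^j\pi_*L_i$ is supported in codimension at least $j+1$. So Grothendieck--Riemann--Roch gives
$$
c_1(\pi_*L_i)=\sqrt t\,\pi_*D_i+O(1),\qquad
\ch_2(\pi_*L_i)=\tfrac t2\,\pi_*(D_i^2)+Z_i+O(\sqrt t),
$$
with $Z_i$ effective and integral. As $\sum D_i=0$, there is a line bundle $P$, taken from a fixed finite set, such that
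$$
\cE_0=\pi_*L_1\oplus\cdots\oplus\pi_*L_\rho\oplus P\oplus\cO_X^{\oplus(r-\rho d-1)}
$$
has first Chern class $c_1$.

We check the hypotheses of Lemma \ref{lem:stabilize}. A nonzero semistable subsheaf $\cF\subset\pi_*L_i$ gives a nonzero map from the semistable sheaf $(\pi^*\cF)^{\vee\vee}$ to $L_i$. Hence $d\,\mu_L(\cF)\leq L_i\cdot\pi^*L^{n-1}=O(1)$, and the maximal slope of $\cE_0$ is bounded. Since $\pi^*L$ is big, each of our fixed line bundles and its inverse embeds in a power of $\pi^*L$. So $L_i$ embeds in a power with exponent $O(\sqrt t)$. Together with a fixed embedding of $\pi_*\cO_{X'}$ in a sum of $d$ powers of $L$, this gives $\cE_0\subset(L^N)^{\oplus r}$ with $N=O(\sqrt t)$.

Lemma \ref{lem:stabilize} provides a stable sheaf $\cE_1$ and an effective integral cycle $Z''$ with
$$
c_2-c_2(\cE_1)-Z''=tZ+o(t).
$$
By Lemma \ref{lem:effective}, for $t$ large the class $c_2-c_2(\cE_1)$ is that of an effective cycle $\sum m_jW_j$. For each $j$, choose a submodule of colength $m_j$ in the stalk of $\cE_1$ at the generic point of $W_j$. Let $\cE\subset\cE_1$ be the subsheaf of sections whose germs lie in these submodules. It has invariants $(r,c_1,c_2)$. It is stable because it agrees with $\cE_1$ in codimension one.
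\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Some explicit cones}

\begin{example}
Let $X=\P^a\times\P^b$ with $a,b\geq2$, and let $h_1,h_2$ be the hyperplane classes. For $L=uh_1+vh_2$, set $\tau=ub/(va)$. The degree zero divisors are the multiples of $\tau h_1-h_2$. Hence
$$
\cC(X,L)=\{xh_1^2+yh_1h_2+zh_2^2\ :\ y\geq0,\ \ 2x+\tau y\geq0,\ \ 2\tau z+y\geq0\}.
$$
The discriminant of any semistable sheaf satisfies these three inequalities. Every homogeneous linear inequality valid for all stable sheaves follows from them.
\end{example}

\begin{corollary}
Let $X=G/P$ be a flag variety of Picard rank one. The Schubert coefficients of the discriminant of a semistable sheaf are bounded below in terms of its rank. Moreover, the cone in Theorem \ref{theo:main} is the one spanned by the Schubert classes.
\end{corollary}

\begin{proof}
Here $\pi$ is birational, and the only degree zero divisor class on $X$ is $0$. By Lemma \ref{lem:birational}, the cone is $\Eff^2(X)$ and every nef class is admissible. Apply Proposition \ref{prop:bounded} to the Schubert surfaces.
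\end{proof}

\begin{example}\label{ex:grass}
The tautological bundle on $\mathrm{Gr}(2,4)$ is stable, with discriminant $3\sigma_{1,1}-\sigma_2$. Its symmetric powers are semistable, and their discriminants are unbounded positive multiples of this class. So the rank must be fixed in Theorem \ref{theo:main}(i), and Theorem \ref{theo:toric} does not extend to spherical varieties.
\end{example}

\begin{example}
Let $X$ be the Hilbert scheme of two points on $\P^2$, which is spherical under $\mathrm{PGL}_3$. We can take for $X'$ the blow-up of $\P^2\times\P^2$ along the diagonal, with exceptional divisor $E$. Then $\pi^*N^1(X)_\R$ is spanned by $h=h_1+h_2$ and $E$. The class $\Omega=\pi_*(h_1^2)$ is nef, with $\pi^*\Omega=h_1^2+h_2^2$, and
$$
(\alpha h-\beta E)^2\cdot\pi^*\Omega=2(\alpha^2-\beta^2).
$$
If $\pi^*L$ is close to the ray of $h$, the degree zero classes from $X$ are close to the line of $E$. In that case $\Omega$ is nonnegative on $\cC(X,L)$. However, $h_1-h_2$ has degree zero and $-\pi_*\big((h_1-h_2)^2\big)\cdot\Omega=-2$. So $\cC_\pi(X,L)$ is strictly larger than $\cC(X,L)$.
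\end{example}

\subsection{Positive characteristic}\label{sec:charp}

The intersection ring of a smooth projective toric variety and the cone $\cC(X,L)$ do not depend on the ground field. The Chern classes of semistable sheaves do, even up to scale.

\begin{proposition}\label{prop:charp}
For every prime $p$, there is a smooth polarized toric variety $(X,L)$ over $\overline\F_p$ with a semistable equivariant reflexive sheaf $\cE$ of rank $3$ such that $\Delta(\cE)\notin\cC(X,L)$. On the complex toric variety with the same fan and polarization, no positive multiple of $\Delta(\cE)$ is the discriminant of a semistable sheaf.
\end{proposition}

\begin{proof}
Let $q\geq3$ be a power of $p$ and $N=q^2+q+1$. Let $v_1,\dots,v_N\in V=\overline\F_p^{\,3}$ represent the points of $\P^2(\F_q)$. Let $X$ be the blow-up of $\P^{N-1}$ along all coordinate subspaces, in order of increasing dimension. Its invariant divisors $D_I$ are indexed by the proper nonempty subsets $I\subset\{1,\dots,N\}$, with $D_I$ lying over $\{x_i=0,\ i\in I\}$. Let $h$ be the pullback of the hyperplane class and $\gamma=h^{N-2}$. Then $D_{\{i\}}\cdot\gamma=1$, and the $D_I$ with $|I|\geq2$ form a basis of $\gamma^\perp$.

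We define a family of filtrations with $F_I^0=V$. For $I=\{i\}$, let $F_I^1$ be the span of $v_i$. If $I$ is a line of $\P^2(\F_q)$, let $F_I^1=F_I^2$ be the corresponding plane in $V$. All other steps of positive index are zero. Set $\cE=\fK(V)$. A subspace $W$ has degree $\#\{i:v_i\in W\}$. Since $1<N/3$ and $q+1<2N/3$, the family is stable for $\gamma$. Stability amounts to finitely many strict inequalities, so it persists for ample $L$ near the ray of $h$. The Harder--Narasimhan filtration is equivariant, so $\cE$ is semistable for such $L$.

Suppose that a plane in $\P^{N-1}$ meets the coordinate hyperplanes in $N$ distinct lines. Its strict transform $S\subset X$ is its blow-up at all their intersection points. For $|I|\geq2$, the divisor $D_I$ restricts to the exceptional curve over the point lying on exactly the lines of $I$, or to zero if there is no such point. So $D_I\cdot D_J\cdot S\geq0$ for $I\neq J$, which means that $S$ is nef. Its intersection form is negative semidefinite on $\gamma^\perp$.

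Let $S_0$ arise from the plane parametrized by the linear forms $v_i$. On it, the $N$ curves $D_{\{i\}}$ have square $-q$, and each meets $q+1$ of the $N$ exceptional curves. Lemma \ref{lem:chern} holds over any field, and gives
$$
\Delta(\cE)\cdot S_0=N(-2)(-q)+N(-8)(-1)+2N(q+1)(-2)=-2N(q-2)<0 .
$$
For $|I|\geq2$, let $S_I$ arise from a general plane through a general point of the centre of $D_I$. Then $(\sum_{|J|\geq2}a_JD_J)^2\cdot S_I\leq-a_I^2$. For small $\varepsilon>0$, the nef class $\Omega=S_0+\varepsilon\sum S_I$ is therefore negative definite on $\gamma^\perp$, and $\Delta(\cE)\cdot\Omega<0$. It stays negative definite on $(L^{N-2})^\perp$ for $L$ near the ray of $h$, so it is nonnegative on $\cC(X,L)$. This proves the first claim. The second follows from Theorem \ref{theo:toric}.
\end{proof}

Multiplying all the jumps of these filtrations by $m$ preserves semistability and multiplies $\Delta(\cE)$ by $m^2$. So Theorem \ref{theo:main}(i) also fails over $\overline\F_p$.

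\end{document}
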